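# When the Likelihood Removes Factor Variation from the Spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximum likelihood factor analysis rescales each variable by its fitted unique standard deviation and judges the model by the eigenvalues left after the factors are removed. The resulting likelihood ratio is the classical test for dependence beyond $k$ common factors. Its high-dimensional law is hard to obtain, because the $p$ unique variances solve a nonconvex problem and need not be identified. We determine this law with no condition on the loadings or the unique variances. In the proportional regime the result covers every well-conditioned error correlation matrix. Up to an explicit deterministic term, the statistic is minus the log determinant of the sample correlation matrix of the unobserved errors, so the factors add no sampling variation at any strength. For Gaussian data with arbitrary covariance, the recentered test is consistent exactly when the Kullback–Leibler distance to the model is of larger order than $p/n$, and no test improves on this rate. We also prove the conjectured ranges of validity of the chi-square and Bartlett approximations, and obtain a two-sample comparison of residual spectra with a bounded standard error.

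## 1. Likelihood standardization and residual dependence

Inference on the dependence that remains after a few common factors should not depend on the units of the variables. The usual remedy is to divide by the sample standard deviations. Zhou and Yin (2026) showed that this passes the fluctuations of strong factors to the whole residual spectrum. Their comparison of two residual spectra has a standard error of order $\sqrt p$, whereas the standard error is bounded when factors are absent. We ask whether this loss is necessary.

Likelihood theory suggests another normalization. Since Lawley (1940), factor analysis has standardized by the fitted *unique* variances, and its goodness-of-fit statistic is a spectral sum over the resulting residual eigenvalues. In fixed dimension the statistic is asymptotically chi-square at regular points (Anderson and Rubin 1956; Amemiya and Anderson 1990), but not at singular ones (Drton 2009).

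In high dimensions the case $k=0$ is well understood, since the statistic is then a log determinant (Jiang and Qi 2015; Gao et al. 2017; Jiang 2019; Parolya et al. 2024; Li et al. 2026; Zhao 2026). For $k\ge1$, Bodnar and Reiß (2016) treat observed factors, and Fortin et al. (2023) keep one dimension fixed. Bai and Li (2012) study estimation with pervasive factors and variances confined to a compact interval.

Two papers are closest to this one. Passemier et al. (2017) correct the likelihood ratio test when all unique variances are equal, a case in which the estimator is explicit. He et al. (2021) find the dimensions at which the chi-square approximation fails when $k=0$ or when all parameters are known. They conjecture the same boundaries for estimated parameters and leave the power open. To our knowledge, the law of the actual statistic has not been available in the proportional regime.

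We derive that law for arbitrary loadings, which may be pervasive, weak, zero or concentrated on a few variables. The random part of the statistic is the one that would be computed from the errors themselves. Under diverging and dispersed factors, the same holds for every smooth residual spectral sum, also when $p>n$. The loss found by Zhou and Yin can therefore be avoided by changing the standardization.

The main proof does not expand around a consistent estimator, since none need exist. It confines every competitive covariance matrix to a Kullback–Leibler ball. Inside this ball the unique variances have boundedly many exceptional coordinates, which act as spikes, and a diffuse remainder, on which the likelihood is quadratic.

Section 2 sets out the model, Section 3 gives the limit laws, and Section 4 develops the tests. All proofs are in the Supplementary Material below. The results concern a fixed number of factors and the global supremum of the likelihood. No numerical study is included.

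## 2. Model and statistics for residual dependence

### 2.1 Observations and common components

We observe
$$y_t=\Lambda f_t+\Psi_0^{1/2}e_t,\qquad e_t=\Gamma\varepsilon_t,\qquad t=1,\dots,n .$$
Here $\Lambda$ is any $p\times k$ matrix, $\Psi_0$ is any positive diagonal matrix, and $\Gamma$ is $p\times p$ with rows of unit length. All three may depend on $n$. The error correlation matrix is $R=\Gamma\Gamma^\top$, and the covariance matrix of $y_t$ is $\Sigma=\Lambda\Lambda^\top+\Psi_0^{1/2}R\Psi_0^{1/2}$. The exact factor model is $\Gamma=I$.

Put $S=n^{-1}\sum_t y_ty_t^\top$ and $S_e=n^{-1}\sum_t e_te_t^\top$, and let $\widehat R$ be the correlation matrix of $S_e$. For Gaussian data, an unknown mean only replaces $n$ by $n-1$. Eigenvalues $\lambda_j(\cdot)$ are listed in decreasing order. Write $c_n=p/n$ and $\gamma=\sqrt{c_n}$.

**Assumption 1.** The coordinates of all $f_t$ and $\varepsilon_t$ are i.i.d. real variables from a fixed law with mean zero, unit variance and finite moments of every order.

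**Assumption 2.** The number $k$ is fixed, $c_n\to c\in[0,\infty)$, and $p\ge n^{\delta_0}$ for some $\delta_0>0$.

**Assumption 3.** If $c>0$, then $\|\Gamma\|$ and $\|\Gamma^{-1}\|$ are bounded and the spectral distribution of $R$ converges to a law $H$. If $c=0$, then $\|\Gamma-I\|_F=O(\gamma)$ and $H$ is the point mass $\delta_1$.

The factor strengths $\theta_1\ge\dots\ge\theta_k$ are the eigenvalues of $\Lambda^\top\Psi_0^{-1}\Lambda$. The leverage $\mu_n$ is the largest diagonal entry of the projection onto the range of $\Psi_0^{-1/2}\Lambda$. The assumptions restrict neither.

### 2.2 Likelihood summaries of the residual spectrum

Let $\mathcal F_k$ be the set of matrices $\Psi+LL^\top$, with $\Psi$ positive diagonal and $L$ of size $p\times k$. Define
$$\ell_M(\Xi)=\log\det\Xi+\operatorname{tr}(\Xi^{-1}M),\qquad F_k(M)=\inf_{\Xi\in\mathcal F_k}\ell_M(\Xi)-\log\det M-p .$$
The likelihood ratio statistic for $\mathcal F_k$ against an unrestricted covariance is $nF_k(S)$. The population misfit $F_k(\Sigma)$ is twice the Kullback–Leibler distance from $N(0,\Sigma)$ to the model.

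Put $h(x)=x-1-\log x$ and $h_+(x)=h(x\vee1)$. For positive definite $B$, the classical profile formula (Jöreskog 1967) reads
$$\min_{N\ge0,\ \operatorname{rank}N\le k}\ell_M(B+N)=\ell_M(B)-\sum_{j\le k}h_+\big(\lambda_j(B^{-1}M)\big).\tag{2.1}$$
At the minimum, $B^{-1/2}NB^{-1/2}$ consists of the positive ones among the $k$ leading spectral components of $B^{-1/2}MB^{-1/2}-I$. Hence, with $\alpha_j=\lambda_j(\Psi^{-1}\Sigma)$,
$$F_k(\Sigma)=\inf_\Psi F_k(\Sigma;\Psi),\qquad F_k(\Sigma;\Psi)=\sum_{j\le k}h(\alpha_j\wedge1)+\sum_{j>k}h(\alpha_j).$$

### 2.3 Deterministic centering and sampling scales

Let $t_H\ge1$ be the right endpoint of the support of $H$. The spike map and its monotone extension are
$$\bar\varphi(x)=x+c_nx\int\frac{t}{x-t}\,dH(t),\qquad \varphi(\alpha)=\inf_{x>\alpha\vee t_H}\bar\varphi(x).$$
Define
$$b(\alpha)=h(\varphi(\alpha))-h_+(\alpha)-c_n,\qquad \Delta_n=\inf_\Psi\Big\{F_k(\Sigma;\Psi)-\sum_{j\le k}b(\alpha_j)\Big\}.$$
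Counting parameters predicts that each fitted factor lowers the sample misfit by $c_n$ more than it lowers the population misfit. The function $b$ is the excess over this count. When $H=\delta_1$,
$$b(1+\theta)=\begin{cases}2h(1+\gamma)-h_+(1+\theta),&\theta\le\gamma,\\ h(1+c_n/\theta),&\theta\ge\gamma.\end{cases}\tag{2.2}$$
In all cases,
$$0\le b(\alpha)\le C\gamma^2\min\{1,\gamma/(\alpha-1)_+\},\qquad |\alpha b'(\alpha)|\le C\gamma .\tag{2.3}$$
Indeed, convexity and Jensen's inequality give $h(\bar\varphi(x))-h(x)\ge c_n(x-1)\int t(x-t)^{-1}dH\ge c_n$, so $b\ge0$. For $c=0$ the other bounds follow from (2.2). For $c>0$ they hold because $\varphi$ is 1-Lipschitz, with $\varphi(\alpha)=\alpha+c_n+O(\alpha^{-1})$ and $\varphi'(\alpha)=1+O(\alpha^{-2})$ at infinity.

For $c<1$, put
$$m_n=(n-p-\tfrac12)\log(1-c_n)+p-c_n,\qquad \sigma_n^2=-2\{c_n+\log(1-c_n)\}.$$
The scale $\sigma_n$ is of order $c_n$.

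## 3. Sampling distributions

### 3.1 Limit theorem for the likelihood ratio

**Theorem 3.1 (Removal of factor variation).** *Under Assumptions 1–3 with $c<1$, for every sequence of $\Lambda$ and $\Psi_0$,*
$$F_k(S)=-\log\det\widehat R+\log\det R+\Delta_n-kc_n+o_p(c_n).$$

The factors enter only through the deterministic quantity $\Delta_n$. Known laws for $\log\det\widehat R$ now apply.

**Corollary 3.2.** *Suppose in addition that the data are Gaussian, or that $c>0$ and $\|\Gamma-I\|_F=O(1)$. With $s_n^2=\sigma_n^2+2n^{-1}\operatorname{tr}(R-I)^2$,*
$$\frac{F_k(S)-m_n+kc_n-\Delta_n}{s_n}\xrightarrow{d}N(0,1).$$

By (2.3), $F_k(\Sigma)-Cc_n\le\Delta_n\le F_k(\Sigma)$. Thus $F_k(S)-m_n$ estimates the population misfit with error $O_p(p/n)$, although the misfit may be of order $p$ when $c>0$.

### 3.2 Factor strength and the center

**Proposition 3.3.** *Let Assumptions 1–3 hold, and let $\mu_n\to0$.*

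*(i) If $\Gamma=I$, then $\Delta_n=-\sum_{j\le k}b(1+\theta_j)+o(c_n)$.*

*(ii) If $\theta_k/\gamma\to\infty$, then $\Delta_n=F_k(\Sigma)+o(c_n)$.*

**Example 3.4 (Weak factors).** In case (i), let $c=0$ and $\theta_j/\gamma\to x$. Factor $j$ lowers the statistic by $1-x^2/2$ standard deviations if $x\le1$, and by $1/(2x^2)$ standard deviations if $x\ge1$. In particular, each superfluous factor lowers it by one standard deviation.

### 3.3 General residual spectral sums

Let $\widehat\Psi$ and $\Psi^*$ be the diagonal parts of any minimizers of $\ell_S$ and $\ell_\Sigma$ over $\mathcal F_k$. Put $\widehat\lambda_j=\lambda_j(\widehat\Psi^{-1}S)$ and $\alpha_j^*=\lambda_j(\Psi^{*-1}\Sigma)$. Residual concentration is measured by
$$\widehat Q=\sum_{j>k}(\widehat\lambda_j-1)^2,\qquad Q=\sum_{j>k}(\alpha_j^*-1)^2 .$$

**Theorem 3.5 (Residual spectrum).** *Let Assumptions 1–3 hold with $c\in(0,\infty)$. Suppose that $\mu_n\to0$ and that $\theta_k\to\infty$ at any rate. With probability tending to one, both minimizers exist. For every $f\in C^1[0,\infty)$ there is a bounded deterministic sequence $\beta_n(f)$ such that*
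$$\sum_{j>k}f(\widehat\lambda_j)=\operatorname{tr}f(\widehat R)+\beta_n(f)+o_p(1).$$
*Moreover, $Q=\operatorname{tr}(R-I)^2+O(1)$ and*
$$\widehat Q-Q=\operatorname{tr}\widehat R^2-\operatorname{tr}R^2+k(c_n^2-2c_n)+o_p(1).\tag{3.1}$$

Central limit theorems for correlation matrices with bounded spectrum, such as that of Yin et al. (2023), therefore carry over to the residual spectrum with their covariance unchanged.

## 4. Inference on model fit and residual dependence

### 4.1 Testing the factor model

For $c<1$, let $T_n=\{F_k(S)-m_n+kc_n\}/\sigma_n$, and reject when $T_n$ exceeds the normal quantile $z_{1-\epsilon}$.

**Corollary 4.1.** *Under the conditions of Corollary 3.2, the rejection probability is $\Phi\{(\Delta_n-\sigma_nz_{1-\epsilon})/s_n\}+o(1)$. When $\Gamma=I$, its supremum over all $\Lambda$ and $\Psi_0$ tends to $\epsilon$.*

The next result imposes no structure on the alternative.

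**Theorem 4.2 (Detection boundary).** *Let the observations be i.i.d. $N(0,\Sigma)$, for an arbitrary sequence of positive definite matrices $\Sigma$. Let Assumption 2 hold with $c<1$.*

*(i) The power tends to one if and only if $F_k(\Sigma)/c_n\to\infty$. In that case $T_n\to\infty$ in probability.*

*(ii) For each fixed $\omega>0$, no sequence of tests has both error probabilities tending to zero uniformly over $\mathcal F_k$ and $\{\Sigma:F_k(\Sigma)\ge\omega c_n\}$.*

This matches the squared Frobenius rate for testing a fully specified covariance matrix (Cai and Ma 2013). Unknown loadings and scales do not change the order of the boundary.

### 4.2 Range of the classical approximations

Let $\nu=\{(p-k)^2-p-k\}/2$. Call the chi-square approximation to a statistic *valid* if its Kolmogorov distance from $\chi^2_\nu$ tends to zero.

**Corollary 4.3.** *Let the data be Gaussian with $\Gamma=I$. Let Assumption 2 hold with $c<1$, and let $\mu_n\to0$ and $\theta_k/\gamma\to\infty$. The approximation to $nF_k(S)$ is valid if and only if $p^2/n\to0$. The approximation to Bartlett's statistic $\{n-(2p+4k+5)/6\}F_k(S)$ is valid if and only if $p^3/n^2\to0$.*

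For polynomially growing $p$, this proves the statement anticipated in Remark 1 of He et al. (2021). Example 3.4 shows that the strength condition cannot be dropped.

### 4.3 Two-sample comparison of residual structure

**Corollary 4.4.** *Consider two independent Gaussian samples with the same $(n,p,k)$. Suppose that each satisfies the conditions of Theorem 3.5 with $\operatorname{tr}(R-I)^2=o(p)$. Then*
$$\frac{(\widehat Q_1-\widehat Q_0)-(Q_1-Q_0)}{\sqrt8\,c_n}\xrightarrow{d}N(0,1).$$
*Without the condition on $\operatorname{tr}(R-I)^2$, the numerator is still $O_p(1)$.*

The variance $8c_n^2$ is the factor-free benchmark that Zhou and Yin (2026) show to be too small by a factor of order $p$ under marginal standardization. Under likelihood standardization it is correct, and the groups need not share their factor strengths. The two procedures have related but different targets. Theirs is the dispersion of the residual eigenvalues of the marginal correlation matrix, which also reflects unequal communalities. The target $Q$ vanishes whenever the errors are uncorrelated.

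## Supplementary Material

### S.1 Conventions and random matrix inputs

By scale invariance we take $\Psi_0=I$. Constants $C,a>0$ do not depend on $n$ or $\Lambda$. We write $\langle A,B\rangle=\operatorname{tr}A^\top B$, and $\|\cdot\|_1$ denotes the $\ell^1$ norm or the trace norm. An event has *overwhelming probability* if it fails with probability $O(n^{-D})$ for every $D$.

Let $X$ be the $(p+k)\times n$ matrix with columns $(f_t^\top,\varepsilon_t^\top)^\top$, and let $\mathcal W=XX^\top/n$. Put
$$O=\Sigma^{-1/2}(\Lambda,\Gamma),\qquad W=O\mathcal WO^\top=\Sigma^{-1/2}S\Sigma^{-1/2},$$
$$\Sigma_0=I+\Lambda\Lambda^\top,\qquad A_0=\Sigma^{1/2}\Sigma_0^{-1}\Sigma^{1/2}.$$
Then $OO^\top=I$, and Assumption 3 gives $e^{-C\gamma}\Sigma_0\le\Sigma\le e^{C\gamma}\Sigma_0$. Rosenthal's inequality and $p\ge n^{\delta_0}$ give, for deterministic unit vectors $v,w$,
$$v^\top(\mathcal W-I)w=o(\gamma)\quad\text{with overwhelming probability.}\tag{S.1}$$

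We use three published results.

**(I)** (Bloemendal et al. 2014.) With overwhelming probability, the spectrum of $\mathcal W$ lies within $o(\gamma)$ of $[(1-\gamma)_+^2,(1+\gamma)^2]$. If $c<1$, the spectral measure of $(\mathcal W-I)/\gamma$ at a deterministic unit vector is at Lévy distance $o_p(1)$ from the similarly rescaled Marčenko–Pastur law of ratio $c_n$.

**(II)** (Bloemendal et al. 2016, Theorems 2.3 and 2.7, with eigenvalue rigidity.) Let $c=0$. Let $A>0$ be deterministic, with $A-I$ of bounded rank and norm $O(\gamma)$. For fixed $j$, $\lambda_j(AW)=\varphi(\lambda_j(A))+o(\gamma)$ with overwhelming probability.

**(III)** (Silverstein and Choi 1995; Bai and Silverstein 1999.) Let $c>0$, and read $\bar\varphi,\varphi$ with $c$ in place of $c_n$. Let $T\ge0$ be deterministic and bounded, with limiting spectral distribution $H$. The limiting spectral distribution of $T\mathcal W$ has right endpoint $\varphi(t_H)$. Suppose that $x>t_H$ stays away from the spectrum of $T$ and that $\bar\varphi'(x)>0$. Then, with probability tending to one, $T\mathcal W$ has as many eigenvalues above $\bar\varphi(x)$ as $T$ has above $x$.

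**Lemma S.1.** *Let $A$ be deterministic, with $\|\log A\|=O(\gamma)$ and $A-A_0$ of bounded rank. For fixed $j$ and $\delta>0$, with overwhelming probability,*
$$|\langle A-A_0,W-I\rangle|\le\delta\gamma^2,\qquad|\lambda_j(AW)-\varphi(\lambda_j(A))|\le\delta\gamma .$$

*Proof.* The first bound follows from (S.1).

If $c=0$, then $\|\log A\|_F=O(\gamma)$. Reset to 1 the eigenvalues of $A$ in $[e^{-\delta\gamma},e^{\delta\gamma}]$. This moves both terms of the second bound by $O(\delta\gamma)$ and leaves a matrix covered by (II).

If $c>0$, pass to a subsequence on which the first $j$ eigenvalues of $A$ converge, with $\lambda_j(A)\to\alpha\ge t_H$. The function $\bar\varphi$ is strictly convex. Applying (III) to $O^\top AO$ at points $x>\alpha$ gives $\lambda_j(AW)\le\varphi(\alpha)+o_p(1)$. If $\varphi(\alpha)=\varphi(t_H)$, the limiting spectral distribution gives the matching lower bound. Otherwise $\bar\varphi'(\alpha)>0$. In that case cap the eigenvalues of $A$ after the $j$th at $t_H$, which can only decrease $\lambda_j(AW)$, and apply (III) with $x\uparrow\alpha$.

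This proves convergence in probability. Sums of leading singular values of $A^{1/2}OX/\sqrt n$ are convex and $Cn^{-1/2}$-Lipschitz in $X$. Truncation of the entries at $n^{1/4}$ and Talagrand's convex concentration inequality then give overwhelming probability. ∎

Since the lemma holds for every sequence $A$, its probability bounds are uniform in $A$.

For $M\in\{S,\Sigma\}$, put $W_M=\Sigma_0^{-1/2}M\Sigma_0^{-1/2}$, and let $M_e$ be $S_e$ or $R$, respectively. Let $\zeta^M_i=\log(M_e)_{ii}$. Thus $\zeta^\Sigma=0$, and we write $\zeta=\zeta^S$. The difference $W_M-M_e$ has bounded rank, and $\mathbb E\|\operatorname{diag}S_e-I\|_F^2\le C\gamma^2$. By (I) and (S.1), outside an event of arbitrarily small probability,
$$\|W-I\|+\|W_M-I\|+\|M_e-I\|+\|\operatorname{diag}W_M-I\|_F+\|\zeta\|_2\le C\gamma,\qquad\|\zeta\|_\infty=o(\gamma).\tag{S.2}$$

Let $V_J$ be the span of the columns of $\Lambda$ and the coordinate vectors indexed by $J$. By (S.1) and a union bound, there is $a_0>0$ such that, for each fixed $s$, with overwhelming probability,
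$$w^\top W_Mw\ge4a_0\|w\|^2\qquad(w\in V_J,\ |J|\le s).\tag{S.3}$$
We work on these events, which suffices for statements in probability.

### S.2 Localization of the likelihood

For $\Xi>0$, let $K=\Sigma_0^{1/2}\Xi^{-1}\Sigma_0^{1/2}$, with eigenvalues $\kappa_j$. Then
$$\ell_M(\Xi)-\ell_M(\Sigma_0)=\operatorname{tr}h(K)+\langle K-I,W_M-I\rangle .$$
If $\Xi\in\mathcal F_{2k}$ has diagonal part $\Psi$, then $K-\Psi^{-1}$ has rank at most $4k$.

Suppose that $A$ differs from a diagonal matrix $D$ by rank at most $r$. Let $D'$ be $D$ with its $r$ entries of largest modulus set to zero. Weyl's inequality for singular values gives
$$\|D'\|_F\le\|A\|_F.\tag{S.4}$$
Since $A-D'$ has rank at most $2r$, (S.2) yields
$$|\langle A,W_M-I\rangle|\le C_r\gamma\|A\|_F.\tag{S.5}$$

**Lemma S.2.** *For $M\in\{S,\Sigma\}$ and all $\Xi\in\mathcal F_{2k}$,*
$$a\operatorname{tr}h(K)-C\gamma^2\le\ell_M(\Xi)-\ell_M(\Sigma_0)\le C\operatorname{tr}h(K)+C\gamma^2 .$$

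*Proof.* The upper bound follows from (S.5) and $(x-1)^2\le C\{h(x)+h(x)^2\}$.

For the lower bound, take $\eta\in(0,1/2]$ and split $x-1=g(x)+q(x)$, where
$$g(x)=\frac{x-1}{1+\eta(x-1)},\qquad q(x)=\frac{\eta(x-1)^2}{1+\eta(x-1)}\ge0 .$$
Because $g$ is a Möbius map, $g(K)$ and $q(K)$ are diagonal up to rank $8k$. Write $\bar q=\operatorname{tr}q(K)$. We claim that
$$\langle q(K),W_M\rangle\ge a_1\bar q-C_\eta\gamma^2,\tag{S.6}$$
with $a_1\in(0,1)$ independent of $\eta$.

The claim is immediate if $W_M$ is bounded below, as happens when $M=\Sigma$ or $c<1$. Otherwise $\gamma\asymp1$, and we may assume that $\bar q$ exceeds any given constant. By (S.5), either $\langle q(K),W_M\rangle\ge\bar q/2$, and we are done, or
$$\bar q^2\le C_1\|q(K)\|_F^2\le C_1\bar q\,\|q(K)\|.$$
The function $q$ is at most 1 on $(0,1]$ and increases on $[1,\infty)$. So the second case gives $\kappa_1\ge q(\kappa_1)\ge\bar q/C_1$. Also $q(x)\ge x-1-1/\eta$, so $\kappa_s\le2\bar q/s$ once $\bar q\ge s(1+1/\eta)$.

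Let $J$ index the $s+4k$ largest entries of $\Psi^{-1}$. The other entries are at most $\kappa_s$, by Weyl's inequality. Let $v$ be a leading unit eigenvector of $K$, and let $w$ be its component orthogonal to $V_J$. Since $\Sigma_0^{1/2}w=w$,
$$\kappa_1\|w\|^4\le w^\top Kw\le w^\top\Psi^{-1}w\le\kappa_s\|w\|^2 .$$
Thus $\|w\|^2\le2C_1/s$. For a large $s$, chosen independently of $\eta$, (S.2) and (S.3) give $v^\top W_Mv\ge a_0$. Hence $\langle q(K),W_M\rangle\ge a_0\bar q/C_1$, which proves (S.6).

We have $q(x)\le x-1$ for $x\ge1$, and $q(x)\le2\eta(x-1)^2$ for all $x>0$. So we may fix $\eta$ such that $q\le(1+a_1)h$. Also $g^2\le C_\eta h$. By (S.5) and (S.6),
$$\ell_M(\Xi)-\ell_M(\Sigma_0)\ge\operatorname{tr}h(K)-(1-a_1)\bar q-C\gamma\|g(K)\|_F-C\gamma^2\ge\tfrac12a_1^2\operatorname{tr}h(K)-C\gamma^2 .\qquad∎$$

Write $\Psi=e^u=\operatorname{diag}(e^{u_i})$, and define
$$P_M(u)=\min_L\ell_M(e^u+LL^\top)-\ell_M(\Sigma_0),\qquad\rho(u)=\tfrac12\sum_i\min(u_i^2,\gamma^2).$$
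Call $\Xi\in\mathcal F_k$ *$\omega$-local* if $\operatorname{tr}h(K)\le\omega\gamma^2$. Let $\mathcal U_\omega$ be the set of $u$ for which some $e^u+LL^\top$ is $\omega$-local.

Up to a change of constants, locality is equivalent to
$$\|\log K\|\le C\gamma\quad\text{and}\quad\rho(u)\le C\gamma^2.\tag{S.7}$$
Indeed, locality gives $\|\log K\|+\|K-I\|_F\le C\gamma$, and (S.4) then bounds $\rho(u)$. Conversely, let $u'$ be $u$ with its boundedly many entries of modulus at least $\gamma$ set to zero. Then $K-e^{-u'}$ has bounded rank and norm $O(\gamma)$. Hence $\|K-I\|_F\le C\gamma$, and locality follows.

We record three consequences, with constants depending on $\omega$.

- By (S.7), locality is preserved when $u$ is replaced by $u+v$ with $\|v\|_2\le\omega\gamma$.
- By Lemma S.2, for $u\in\mathcal U_\omega$ we have $P_M(u)\le C\gamma^2$, and the minimizing $L$ gives a local matrix.
- By Lemma S.2, $\{u:P_M(u)\le\omega\gamma^2\}\subset\mathcal U_C$.

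**Lemma S.3.** *Put $\widetilde P_M(u)=P_M(u)-\rho(u-\zeta^M)$. If $u\in\mathcal U_\omega$ and $\|v\|_2\le\omega\gamma$, then*
$$|\widetilde P_M(u+v)-\widetilde P_M(u)|\le C_\omega\gamma\|v\|_\infty .$$

*Proof.* Let $\Xi=e^u+LL^\top$ be local. The gradient $\nabla_u\ell_M$ is the diagonal of
$$\mathcal G=\Psi^{1/2}\Xi^{-1}(\Xi-M)\Xi^{-1}\Psi^{1/2}.$$
Since $\Psi\le\Xi$, we have $\|\mathcal G\|\le\|K\|\,\|K^{-1}-W_M\|\le C\gamma$.

Put $x_i=(u_i-\zeta_i^M)\mathbf 1\{|u_i-\zeta_i^M|<\gamma\}$ and $\bar u=\zeta^M+x$. Then $\|x\|_2\le C\gamma$, and $\bar u$ differs from $u$ in boundedly many coordinates. The matrix $\mathcal G'=I-e^{-\bar u/2}M_ee^{-\bar u/2}$ has norm $O(\gamma)$ and differs from $\mathcal G$ by bounded rank. Therefore $\|\mathcal G-\mathcal G'\|_1\le C\gamma$. As $\mathcal G'_{ii}=1-e^{-x_i}=x_i+O(x_i^2)$, we obtain
$$\|\nabla_u\ell_M-x\|_1\le C\gamma.\tag{S.8}$$
The vector $x$ is the gradient of $\rho(u-\zeta^M)$. Fix the minimizing $L$ at one end of the segment $[u,u+v]$ and integrate (S.8) along it. Exchanging the two ends gives the reverse inequality. ∎

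### S.3 Exceptional unique variances

Define the deterministic criterion
$$D(u)=P_\Sigma(u)-\sum_{j\le k}b(\alpha_j)-kc_n .$$
Each $\log\alpha_j$ is 1-Lipschitz in $u$ for the sup norm. By (2.3), Lemma S.3 therefore also holds for $D-\rho$.

**Lemma S.4.** *Fix $\omega$ and $s$. Uniformly over $u\in\mathcal U_\omega$ with at most $s$ nonzero coordinates, $P_S(u)=D(u)+o_p(\gamma^2)$.*

*Proof.* Put $B=\Sigma^{-1/2}e^u\Sigma^{-1/2}$, whose eigenvalues are the $1/\alpha_j$. For $V\in\{W,I\}$, let
$$\mathcal Q_V(B)=\min_{N\ge0,\ \operatorname{rank}N\le k}\ell_V(B+N)-\ell_V(A_0^{-1}).$$
Then $P_S(u)=\mathcal Q_W(B)$ and $P_\Sigma(u)=\mathcal Q_I(B)$.

By (S.7), $B\le e^{C\gamma}I$, and at most $k$ eigenvalues of $B$ lie below $e^{-C\gamma}$. These may be arbitrarily small, so we truncate them. For a large constant $\tau$, put $\beta=(1+\tau\gamma)^{-1}$, and let $B'$ be $B$ with its eigenvalues below $\beta$ raised to $\beta$. We claim that
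$$|\mathcal Q_V(B)-\mathcal Q_V(B')|\le C\gamma^2/\tau,\tag{S.9}$$
with $C$ independent of $\tau$.

Let $(B^{(1)},B^{(2)})$ be $(B,B')$ in either order. Suppose that the minimizer $\Omega=B^{(1)}+N$ satisfies $\|\log\Omega\|\le C\gamma$. Use blocks in which the first block is the truncated eigenspace. Both $N_{11}$ and $\widetilde N_{11}:=\Omega_{11}-B^{(2)}_{11}$ lie between $\Omega_{11}-\beta I$ and $\Omega_{11}$. Since $\Omega_{11}\ge(1+C\gamma)^{-1}I$, for large $\tau$ we have
$$\|\widetilde N_{11}^{-1}-N_{11}^{-1}\|\le\|(\Omega_{11}-\beta I)^{-1}-\Omega_{11}^{-1}\|\le\frac{(1+C\gamma)^2}{(\tau-C)\gamma}.$$
Complete $\widetilde N_{11}$ to a matrix $\widetilde N$ with the same off-diagonal block $\Omega_{12}$ and the same Schur complement as $N$. Then $\widetilde N\ge0$, and it has the rank of $N$. The matrix $B^{(2)}+\widetilde N$ differs from $\Omega$ only in the second diagonal block, by
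$$\Omega_{21}(\widetilde N_{11}^{-1}-N_{11}^{-1})\Omega_{12}.$$
This difference has rank at most $k$ and norm at most $C\gamma/\tau$. The gradient $\Omega^{-1}(\Omega-V)\Omega^{-1}$ of $\ell_V$ has norm $O(\gamma)$ along the connecting segment. Hence $\mathcal Q_V(B^{(2)})\le\mathcal Q_V(B^{(1)})+C\gamma^2/\tau$.

The hypothesis on $\Omega$ holds for $B^{(1)}=B$, by locality. It follows that $\mathcal Q_V(B')\le C\gamma^2$. Since $\Sigma^{1/2}(B'+N)\Sigma^{1/2}\in\mathcal F_{2k}$, Lemma S.2 then gives the hypothesis for $B^{(1)}=B'$. This proves (S.9).

Now let $A=B'^{-1}$. By (2.1),
$$\mathcal Q_W(B')-\mathcal Q_I(B')=\langle A-A_0,W-I\rangle-\sum_{j\le k}\{h_+(\lambda_j(AW))-h_+(\lambda_j(A))\}.$$
Here $\operatorname{rank}(A-A_0)\le s+2k$, and $h_+'=O_\tau(\gamma)$ on the relevant range. By Lemma S.1, for each fixed $u$ and $\delta>0$, the right side is within $\delta\gamma^2$ of $-\sum_{j\le k}b(\lambda_j(A))-kc_n$ with overwhelming probability.

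This estimate is uniform in $u$. For each support, $B$ ranges over a bounded subset of an $s$-dimensional affine space. The admissible matrices $B$ thus have an $n^{-2}$-net of polynomial size in Frobenius norm. Both expressions are $C_\tau\sqrt p$-Lipschitz in $B$, so a union bound applies.

Finally, (2.3) gives $|b(\lambda_j(A))-b(\alpha_j)|\le C\gamma^2/\tau$. Let $n\to\infty$ and then $\tau\to\infty$. ∎

**Proposition S.5.** *For each $\omega$, uniformly over $u\in\mathcal U_\omega$,*
$$P_S(u+\zeta)=D(u)-\rho(\zeta)+o_p(\gamma^2).$$
*Consequently, $\inf P_S=\inf D-\rho(\zeta)+o_p(\gamma^2)$.*

*Proof.* For $\delta\in(0,1]$, let $u^\delta$ be $u$ with its entries of modulus at most $\delta\gamma$ set to zero. Then $u^\delta\in\mathcal U_C$ and $\|u-u^\delta\|_2\le C\gamma$, and $u^\delta$ has at most $C/\delta^2$ nonzero entries. Up to errors $O(\delta\gamma^2)+o_p(\gamma^2)$,
$$\begin{aligned}P_S(u+\zeta)-\rho(u)&=P_S(u^\delta)-\rho(u^\delta-\zeta)\\&=D(u^\delta)-\rho(u^\delta)-\rho(\zeta)\\&=D(u)-\rho(u)-\rho(\zeta).\end{aligned}$$
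The first and third steps use Lemma S.3. The second uses Lemma S.4 and $\|\zeta\|_\infty=o(\gamma)$. Now let $\delta\to0$.

Since $P_M(0)\le0$ and $b=O(\gamma^2)$, the infima of $P_S(\cdot+\zeta)$ and $D$ may both be restricted to one fixed $\mathcal U_\omega$. ∎

### S.4 Proofs of Theorem 3.1 and Corollary 3.2

We have $F_k(M)=\operatorname{tr}h(W_M)+\inf P_M$ and $\Delta_n-kc_n=\operatorname{tr}h(W_\Sigma)+\inf D$. Proposition S.5 gives
$$F_k(S)=\operatorname{tr}h(W_S)-\operatorname{tr}h(W_\Sigma)-\rho(\zeta)+\Delta_n-kc_n+o_p(\gamma^2).\tag{S.10}$$
Put $O_0=(0,I_p)$ and $S_\varepsilon=O_0\mathcal WO_0^\top$. Direct calculation shows that
$$\begin{aligned}\operatorname{tr}h(W_S)-\operatorname{tr}h(W_\Sigma)&=\operatorname{tr}h(W)+\langle O^\top(A_0-I)O,\mathcal W-I\rangle,\\ \operatorname{tr}h(S_e)-\operatorname{tr}h(R)&=\operatorname{tr}h(S_\varepsilon)+\langle O_0^\top(\Gamma^\top\Gamma-I)O_0,\mathcal W-I\rangle .\end{aligned}\tag{S.11}$$
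The two deterministic matrices have norm $O(\gamma)$ and differ by bounded rank. By (S.1), the two inner products differ by $o_p(\gamma^2)$.

Let the $k$ columns of $U$ be an orthonormal basis of $\ker O$. Put $Z=U^\top(\mathcal W-I)U$, which is $O_p(n^{-1/2})$. The Schur determinant formula gives
$$\operatorname{tr}h(W)=\operatorname{tr}h(\mathcal W)-\operatorname{tr}Z-\log\det(U^\top\mathcal W^{-1}U).$$
The Marčenko–Pastur mean of $(x-1)^2/x$ is $c_n/(1-c_n)$. By (I) and polarization,
$$U^\top\mathcal W^{-1}U=I-Z+U^\top(\mathcal W-I)^2\mathcal W^{-1}U=(1-c_n)^{-1}I-Z+o_p(\gamma^2).$$
Hence $\operatorname{tr}h(W)=\operatorname{tr}h(\mathcal W)+k\log(1-c_n)+o_p(\gamma^2)$. The same argument applies to $O_0$, so $\operatorname{tr}h(W)=\operatorname{tr}h(S_\varepsilon)+o_p(\gamma^2)$.

The left sides of (S.11) therefore agree up to $o_p(\gamma^2)$. Finally, $\operatorname{tr}h(R)=-\log\det R$ and
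$$\operatorname{tr}h(S_e)=-\log\det\widehat R+\sum_ih(e^{\zeta_i})=-\log\det\widehat R+\rho(\zeta)+o_p(\gamma^2).\tag{S.12}$$
Substitution in (S.10) proves the theorem. ∎

For the corollary we need $(-\log\det\widehat R+\log\det R-m_n)/s_n\to N(0,1)$. This is known in three cases:

- Gaussian data, $c\in(0,1)$ and bounded $R$ (Parolya et al. 2024);
- $\Gamma=I$, $c\in(0,1)$ and a finite fourth moment (Gao et al. 2017);
- Gaussian data, $\Gamma=I$, $c=0$ and $p\to\infty$ (Jiang and Qi 2015).

The remaining cases have $\|\Gamma-I\|_F=O(\gamma)$, so that $s_n/\sigma_n\to1$. Second moments show that $\|\operatorname{diag}(S_e-S_\varepsilon)\|_F$ and the last inner product in (S.11) are $O_p(\gamma n^{-1/2})$. By (S.11) and (S.12), these cases reduce to $\Gamma=I$. ∎

### S.5 Proof of Proposition 3.3

Let $u\in\mathcal U_\omega$ have support $J$ of bounded size, and put $\psi_i=e^{u_i}$. Since $\Psi\le C\Sigma_0$ and $(\Sigma_0^{-1})_{ii}\ge1-\mu_n$, the $\psi_i$ are bounded.

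Let $V$ contain the left singular vectors of $\Lambda$ with $\theta_j>0$. Let $G$ consist of the coordinate vectors indexed by $J$, followed by $\Psi^{1/2}V$. Then $G^\top G=I+o(1)$ and
$$I-\Psi^{1/2}\Sigma_0^{-1}\Psi^{1/2}=G\operatorname{diag}\Big((1-\psi_i)_{i\in J},\ \big(\tfrac{\theta_j}{1+\theta_j}\big)_j\Big)G^\top.\tag{S.13}$$
By Ostrowski's theorem on congruences, the nonzero eigenvalues of (S.13) equal the displayed diagonal entries up to factors $1+o(1)$.

*(i)* Taking $\Psi=I$ gives the upper bound. For the lower bound, $\rho(u)\ge\rho(u^\delta)$ implies $D(u)\ge D(u^\delta)-C\delta\gamma^2$. It therefore suffices to consider $u$ of bounded support.

By (2.2), the function $\tilde h(\alpha)=h(\alpha\wedge1)+b(1)-b(\alpha)$ lies between $0$ and $h$. Thus
$$F_k(\Sigma;\Psi)-\sum_{j\le k}b(\alpha_j)\ge\sum_{j\le p}\tilde h(\alpha_j)-kb(1).$$
Here $\Sigma=\Sigma_0$, so the eigenvalues of (S.13) are the numbers $1-1/\alpha_j$. Keep only those matched with the $\theta_j$. For $\alpha>1$, the derivative of $b$ with respect to $\log(1-1/\alpha)$ is $\alpha(\alpha-1)b'(\alpha)$, which has modulus at most $\gamma^2$. The right side is therefore at least $-\sum_jb(1+\theta_j)-o(\gamma^2)$.

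*(ii)* By (S.7), all eigenvalues of (S.13) are at least $1-e^{C\gamma}$, and at most $k$ exceed $1-e^{-C\gamma}$. The $k$ factors already account for that many. Hence $\|u\|_\infty\le C\gamma$. Applying this to $u^\delta$ with $\delta=1$ gives
$$\|u\|_\infty\le C_\omega\gamma\qquad\text{for all }u\in\mathcal U_\omega.\tag{S.14}$$
It follows that $\alpha_k\ge e^{-C\gamma}(1+\theta_k)$. By (2.3), $b(\alpha_j)=o(\gamma^2)$ for $j\le k$, uniformly on $\mathcal U_\omega$. This proves (ii). ∎

### S.6 Proof of Theorem 3.5

*The minimizers.* By (S.14), the sets $\{P_M\le0\}$ are compact, so both minimizers exist.

For $\|u\|_\infty\le C$, let $P$ project onto the $k$ leading eigenvectors of $A=\Psi^{-1/2}\Sigma\Psi^{-1/2}$. Let $\Pi_u$ project onto the orthogonal complement of the range of $\Psi^{-1/2}\Lambda$. At the minimizing $L$, the gradient matrix is the bounded matrix $\mathcal G=(I-A)(I-P)$. The Davis–Kahan theorem gives $\|I-P-\Pi_u\|\to0$. Hence, in operator norm,
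$$\mathcal G=\Pi_u\mathcal G+o(1)=\Pi_u(I-\Psi^{-1/2}R\Psi^{-1/2})\Pi_u+o(1).\tag{S.15}$$
Since $\mu_n\to0$, this gives $\partial P_\Sigma/\partial u_i=1-e^{-u_i}+o(1)$ uniformly. For $u$ of bounded support, integration yields $D(u)=D(0)+\sum_ih(e^{-u_i})+o(1)$. Passing through $u^\delta$ with Lemma S.3, we obtain
$$D(u)\ge D(0)+a\rho(u)-o(1)\qquad\text{on }\mathcal U_\omega .$$
The same inequality holds for $P_\Sigma$.

Write $\widehat\Psi=e^{\zeta+v}$ and $\Psi^*=e^{v^*}$. The last inequality and Proposition S.5 give $\rho(v)=o_p(1)$ and $\rho(v^*)=o(1)$. The gradients vanish at the minimizers, so (S.8) gives
$$\|v\|_\infty+\|v^*\|_\infty=o_p(1),\qquad\|v\|_1+\|v^*\|_1\le C .$$

*The residual matrix.* Write $A\approx B$ when $\|A-B\|_1=o_p(1)$. Put $Z=n^{-1/2}(e_1,\dots,e_n)$ and $F=(f_1,\dots,f_n)$. Let $P_\Lambda=I-\Pi$ and $P_F$ project onto the range of $\Lambda$ and the row space of $F$.

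Let $P$ and $P'$ project onto the $k$ leading left and right singular vectors of $Y=\widehat\Psi^{-1/2}(Z+\Lambda F/\sqrt n)$. The matrix
$$\widehat C=Y(I-P')Y^\top+P$$
has eigenvalues $\widehat\lambda_{k+1},\dots,\widehat\lambda_p$ together with $k$ ones. It equals $I-\mathcal G$ for $M=S$, so the likelihood equations say that $\operatorname{diag}\widehat C=I$.

The $k$ singular values of the signal diverge, and $\|\widehat\Psi-I\|=o_p(1)$. By Wedin's theorem, $\|P-P_\Lambda\|+\|P'-P_F\|=o_p(1)$. Multiplying on the left by $\Pi_{\zeta+v}$, as in (S.15), gives $Y(I-P')=\Pi Z(I-P_F)+o_p(1)$. Thus $\widehat C-\widehat\Psi^{-1/2}S_e\widehat\Psi^{-1/2}$ is close in operator norm to
$$\mathcal B=\Pi Z(I-P_F)Z^\top\Pi+P_\Lambda-S_e .$$
Both matrices have bounded rank, so they are also close in trace norm. With $V=\operatorname{diag}(v)$, it follows that
$$\widehat C\approx\widehat R+\mathcal B-\tfrac12(V\widehat R+\widehat RV),\qquad V\approx\operatorname{diag}\mathcal B .$$
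The second relation comes from taking diagonals in the first.

Let $f$ be a polynomial, and expand $\operatorname{tr}f(\widehat C)$. Terms containing $V$ twice, or both $V$ and $\mathcal B$, are $o_p(1)$. In the other terms containing $V$ or $\mathcal B$, we may replace $\widehat R$ by $S_e$. Therefore
$$\operatorname{tr}f(\widehat C)-\operatorname{tr}f(\widehat R)=\operatorname{tr}f(S_e+\mathcal B)-\operatorname{tr}f(S_e)-\sum_i\mathcal B_{ii}\{S_ef'(S_e)\}_{ii}+o_p(1).\tag{S.16}$$

*Concentration.* For deterministic unit vectors $w,w'$, replacing one observation changes $w^\top S_e^jw'$ by $O(n^{-1})$ in every $L^q$. By Burkholder's inequality, this form is within $O(n^{-1/2})$ of its mean in every $L^q$. We may thus replace the entries $\{S_ef'(S_e)\}_{ii}$ by their means $d_i$.

Next, $P_F\approx F^\top F/n$, and $F$ is independent of $Z$. For a bounded matrix $A$ and a bounded vector $w$ that are functions of $Z$,
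$$n^{-1}FAF^\top=(n^{-1}\operatorname{tr}A)I_k+o_p(1),\qquad n^{-1/2}Fw=o_p(1).$$
So the right side of (S.16) is, up to $o_p(1)$, a fixed polynomial in forms $w^\top S_e^jw'$ and their averages. It concentrates around a bounded deterministic sequence.

Since $\|\widehat C-\widehat R\|_1=O_p(1)$, Lidskii's inequality bounds the left side of (S.16) by $O_p(1)\sup|f'|$, where the supremum is over a fixed compact interval. Polynomial approximation extends the conclusion to $f\in C^1$, with $\beta_n(f)$ taken to be a median.

*The quadratic statistic.* By (S.15), the expansion (S.16) also holds for the population, with $R$ in place of $S_e$ and $\widehat R$, and with $\mathcal B^*=\Pi R\Pi+P_\Lambda-R$. This gives $Q=\operatorname{tr}(R-I)^2+O(1)$.

Take $f(x)=x^2$ and compare the two expansions, using $\mathbb ES_e^2=R^2+c_nR+O(n^{-1})$. We have $\mathcal B\approx\mathcal B_1-\mathcal B_2$ and $\mathcal B_1\mathcal B_2\approx0$, where
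$$\mathcal B_1=\Pi S_e\Pi+P_\Lambda-S_e,\qquad\mathcal B_2=ZP_FZ^\top .$$
The contribution of $\mathcal B_2$ to (S.16) is
$$-2\operatorname{tr}(S_e\mathcal B_2)+\operatorname{tr}\mathcal B_2^2+\sum_id_i(\mathcal B_2)_{ii}=kc_n^2+o_p(1),$$
because the first and last terms are $\mp2kn^{-1}\operatorname{tr}S_e^2+o_p(1)$. The contribution of $\mathcal B_1$ is
$$k-2\operatorname{tr}(P_\Lambda S_e^2)+\operatorname{tr}\{(P_\Lambda S_e)^2\}-\sum_id_i(\mathcal B_1)_{ii}.$$
Up to $o_p(1)$, it differs from its population counterpart by $-2c_n\operatorname{tr}(P_\Lambda R)-2c_n\operatorname{tr}\mathcal B^*=-2kc_n$. Since $\widehat Q=\operatorname{tr}\widehat C^2-p$, and likewise for $Q$, this proves (3.1). ∎

### S.7 Proof of Theorem 4.2

For arbitrary $\Sigma$, the whitened precision matrices are no longer diagonal up to bounded rank. We replace (S.5) by an entropy bound. Its proof uses classical volume estimates for complex varieties, which Demmel (1988) applied in a related way. Here $W=XX^\top/n$, with $X$ a $p\times n$ standard Gaussian matrix.

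**Lemma S.6.** *Let $\mathcal V$ be a deterministic linear space of $p\times p$ matrices, of dimension at most $p+1$. Let $\mathcal C_r$ be the set of sums of an element of $\mathcal V$ and a matrix of rank at most $r$. There is an absolute constant $C_0$ such that, for each fixed $r\ge1$, with probability tending to one,*
$$|\langle A,W-I\rangle|\le C_0\gamma\sqrt r\,\|A\|_F\qquad\text{for all }A\in\mathcal C_r .$$

*Proof.* The set $\mathcal C_r$ lies in the image of a quadratic map on $\mathbb C^{p+1+2rp}$. The Zariski closure $\mathcal Z$ of this image is irreducible, of dimension $d\le4rp$. Its degree is at most $2^d$ by Bézout's inequality, because a generic affine subspace of codimension $d$ pulls back to an intersection of $d$ quadrics.

For $z\in\mathcal Z$, the $2d$-dimensional volume of $\mathcal Z\cap B(z,t)$ lies between $1$ and $\deg\mathcal Z$ times the volume of a ball of radius $t$ in $\mathbb C^d$ (Lelong's bounds; see Chirka 1989). By packing, the Frobenius unit ball of $\mathcal C_r$ has a $t$-net with at most $2^d(1+2/t)^{2d}$ points. Its entropy integral is therefore $O(\sqrt{rp})$.

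Form $\widetilde W$ from $X$ by capping the singular values at $3\sqrt n$. This operation is a projection onto a convex set, so $X\mapsto\langle A,\widetilde W\rangle$ is $6n^{-1/2}\|A\|_F$-Lipschitz. By Gaussian concentration, $\langle A,\widetilde W-\mathbb E\widetilde W\rangle$ has sub-Gaussian increments on this scale. Dudley's inequality bounds its supremum over the unit ball by $C\sqrt{rp/n}$, with probability at least $1-2e^{-p}$. Finally, $\mathbb P(\widetilde W\ne W)$ and $\|\mathbb E\widetilde W-I\|$ are exponentially small. ∎

*Sufficiency in (i).* For $\Xi\in\mathcal F_k$, now put $K=\Sigma^{1/2}\Xi^{-1}\Sigma^{1/2}$ and $\bar h=\operatorname{tr}h(K)$. Then
$$F_k(S)=\operatorname{tr}h(W)+\inf_\Xi\{\bar h+\langle K-I,W-I\rangle\}.$$
We have $K-I\in\mathcal C_k$, where $\mathcal V$ is spanned by $I$ and the matrices $\Sigma^{1/2}D\Sigma^{1/2}$ with $D$ diagonal.

Choose $a\in(0,1/2)$ such that $W\ge2aI$ with probability tending to one. Choose $x_0>1$ such that $x\le(1+a)h(x)$ for $x\ge x_0$. Given $j$, split $K-I=A^++A$, where $A^+$ collects the spectral components with index $i<j$ and $\kappa_i\ge x_0$. Then
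$$\langle A^+,W-I\rangle\ge-(1-2a)(1+a)\bar h\ge-(1-a)\bar h .$$
Also $A\in\mathcal C_{k+j}$, and $(x-1)^2\le2(x\vee1)h(x)$. Lemma S.6 gives
$$|\langle A,W-I\rangle|\le C_0\gamma\{2(k+j)(x_0\vee\kappa_j)\bar h\}^{1/2},$$
simultaneously for all $j$ up to a large fixed $j_0$.

If $\kappa_{j_0}\le x_0$, take $j=j_0$. The bound is then at most $a\bar h/2+C\gamma^2$. Otherwise $\sum_{i\le j_0}\kappa_i\le2\bar h$, so some $j\le j_0$ has $j\kappa_j\le2\bar h/\log j_0$. For large $j_0$, the bound is then at most $a\bar h/2$. Thus, with probability tending to one,
$$F_k(S)\ge\operatorname{tr}h(W)+\tfrac a2F_k(\Sigma)-C\gamma^2 .$$
By (S.12) with $\Gamma=I$, $\operatorname{tr}h(W)=m_n+O_p(\gamma^2)$. Hence $T_n\to\infty$ in probability when $F_k(\Sigma)/c_n\to\infty$.

*Necessity in (i).* Suppose that $F_k(\Sigma;\Psi)=O(c_n)$ for some $\Psi$ along a subsequence. Let $N$ be $\Psi^{-1/2}\Sigma\Psi^{-1/2}$ with its $k$ leading eigenvalues capped at 1. Then $\operatorname{tr}h(N)=O(\gamma^2)$. The data have the representation of Section 2.1, with $\Psi_0=\Psi\operatorname{diag}N$ and $\Gamma=(\operatorname{diag}N)^{-1/2}N^{1/2}$. Here $\|\Gamma-I\|_F=O(\gamma)$ and $\Gamma^{-1}$ is bounded. By Corollary 3.2, $T_n$ is asymptotically normal with unit variance and bounded mean, so the power stays away from one.

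*Part (ii).* We use the second moment method, as Cai and Ma (2013) do for a rank-one alternative. Fix $d$. Let $V$ be $p\times d$ with independent uniform entries $\pm p^{-1/2}$, conditioned on $\|V^\top V-I\|\le1/2$. This event has probability tending to one. Put $\Sigma_V=I+(\gamma/4)VV^\top$.

The diagonal of $\Sigma_V$ is constant. For large $n$, its correlation matrix $R$ satisfies $\|\log R\|\le C\gamma$ and $\operatorname{tr}h(R)\ge ad\gamma^2$, with constants free of $d$. For $M=R$ and $\Lambda=0$, the proof of Lemma S.2 uses only the first bound and the unit diagonal. It gives $F_k(\Sigma_V)\ge(ad-C)\gamma^2$, which exceeds $\omega c_n$ for large $d$.

Let $V'$ be an independent copy of $V$. The likelihood ratio of the mixture with respect to $\Sigma=I$ has second moment
$$\mathbb E\det\{I-(\Sigma_V-I)(\Sigma_{V'}-I)\}^{-n/2}\le\mathbb E\exp\Big(\frac p{16}\|V^\top V'\|_F^2\Big)\le(1+o(1))(4/3)^{d^2/2}.$$
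The last step uses $\mathbb E\exp(t\|V^\top\xi\|^2)\le\det(I-2tV^\top V)^{-1/2}$ for a vector $\xi$ of independent signs. By the Cauchy–Schwarz inequality, a test whose size tends to zero has average power tending to zero. ∎

### S.8 Proofs of the remaining corollaries

*Corollary 4.1.* The power formula restates Corollary 3.2. When $\Gamma=I$, we have $s_n=\sigma_n$ and $\Delta_n\le F_k(\Sigma)=0$ along every parameter sequence. Proposition 3.3(ii) supplies sequences with $\Delta_n=o(\sigma_n)$. ∎

*Corollary 4.3.* By Corollary 3.2 and Proposition 3.3, $nF_k(S)$ is asymptotically normal with center $n(m_n-kc_n)$ and scale $n\sigma_n\asymp p$. The $\chi^2_\nu$ law is asymptotically normal with center $\nu$ and scale $p(1+o(1))$. The two scales are equivalent when $c=0$. Expanding the logarithm gives
$$n(m_n-kc_n)-\nu=n^2\sum_{j\ge3}\frac{c_n^j}{j(j-1)}+O(pc_n+1).$$
This is $o(p)$ exactly when $p^2/n\to0$. Bartlett's factor is $1-c_n/3+O(n^{-1})$, and it changes the difference of centers to
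$$n^2\sum_{j\ge4}\frac{(2j-6)c_n^j}{3j(j-1)(j-2)}+O(pc_n+1).$$
This is $o(p)$ exactly when $p^3/n^2\to0$. ∎

*Corollary 4.4.* By Gaussianity we may take $\Gamma=R^{1/2}$. Let $\widehat R_\varepsilon$ be the correlation matrix of $S_\varepsilon$. The gradient of $\operatorname{tr}\widehat R^2$ with respect to $(\varepsilon_1,\dots,\varepsilon_n)$ is
$$4n^{-1/2}\,\Gamma^\top e^{-\zeta/2}(\widehat R-\operatorname{diag}\widehat R^2)e^{-\zeta/2}Z .$$
The operator norm of each matrix factor has bounded moments. Replacing $\Gamma$ by $I$ changes each factor by $O(\|\Gamma-I\|_F)$ in Frobenius norm, in every $L^q$. The Gaussian Poincaré inequality gives
$$\operatorname{Var}(\operatorname{tr}\widehat R^2-\operatorname{tr}\widehat R_\varepsilon^2)\le Cn^{-1}\operatorname{tr}(R-I)^2 .$$

The exact formula $\mathbb E(1-\widehat R_{ij}^2)=\frac{n-1}n(1-R_{ij}^2)\,{}_2F_1(1,1;\frac n2+1;R_{ij}^2)$ (Muirhead 1982, Section 5.1) gives $\mathbb E\widehat R_{ij}^2=R_{ij}^2+n^{-1}+O(R_{ij}^2/n)$ for $i\ne j$. Therefore
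$$\operatorname{tr}\widehat R^2-\operatorname{tr}R^2-\operatorname{tr}(\widehat R_\varepsilon-I)^2$$
is $O_p(1)$, and it is $o_p(1)$ when $\operatorname{tr}(R-I)^2=o(p)$. By Schott (2005), $\operatorname{tr}(\widehat R_\varepsilon-I)^2-p(p-1)/n\to N(0,4c^2)$. Apply (3.1) to each sample and subtract. ∎
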